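# Invariant maximal monotone extensions without reflexivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavagnari, Savaré and Sodini proved that, on a reflexive Banach space, a monotone operator invariant under a group of isometries has an invariant maximal monotone extension. We prove this on every Banach space, for every group with relatively weakly compact orbits. This gives law invariant maximal extensions on $L^p(\Omega;E)$ for all $1\le p<\infty$ and all separable Banach spaces $E$. Without the condition on orbits the statement is false, already for one permutation of the coordinates of $\ell^1$. The extension property characterizes compactness among locally compact groups, and reflexivity among separable Banach lattices.

## 1. Introduction

All spaces are real. For a Banach space $X$, put $q(x,v)=\langle v,x\rangle$ on $X\times X^*$. A point $z$ is *related* to a set $A\subset X\times X^*$ if $q(z-a)\ge0$ for all $a\in A$. The set $A$ is *monotone* if all its points are related to it, and *maximal monotone* if moreover no other point is. Its domain $D(A)$ is its projection to $X$.

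A group $G$ acting on $X$ by linear isomorphisms acts on $X\times X^*$ by
$$g(x,v)=\big(gx,(g^{-1})^*v\big).$$
The action is *bounded* if $\sup_g\|g\|<\infty$. It has the *extension property* if every invariant monotone set is contained in an invariant maximal monotone set.

### Previous results

Without a group, maximal extensions exist by Zorn's lemma. In reflexive spaces their domain can be kept inside $\overline{\operatorname{co}}\,D(A)$, a fact going back to Debrunner and Flor [DF]. Also in reflexive spaces, Bauschke and Wang [BW] gave an explicit extension. Their formula is the basis of the best invariant result I know of.

**Theorem** (Cavagnari–Savaré–Sodini [CSS, Theorem 2.6]). *Let $X$ be reflexive and let $G$ act by linear isometries. Every nonempty invariant monotone set $A$ has an invariant maximal monotone extension with domain in $\overline{\operatorname{co}}\,D(A)$.*

Their exact hypothesis is that $G$ preserves a finite self-dual convex function on $X\times X^*$. Such a function is continuous, hence coercive by self-duality, so the action is bounded. They deduce the existence of law invariant maximal extensions on $L^p(\Omega;E)$ for $1<p<\infty$ and $E$ separable and reflexive [CSS, Theorem 4.5].

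Their proof uses reflexivity to show that the contact set of a self-dual function is maximal monotone. They remark that it is not clear how to adapt the classical proof by Zorn's lemma. Reflexivity cannot always be removed from theorems of this kind: Yang [Y] recently disproved Rockafellar's sum conjecture on $c_0$ and $\ell^1$ (see also Boţ [B]).

### New results

**Theorem A.** *Let $G$ act by linear isomorphisms on an arbitrary Banach space $X$.*

1. *If every orbit $Gx$ is relatively weakly compact, the action has the extension property.*
2. *More generally, suppose the action is bounded. Let $C\subset X$ be a nonempty closed convex invariant set whose points have relatively weakly compact orbits. Then every invariant monotone $A\subset C\times X^*$ is contained in an invariant set $B$ that is maximal among all monotone subsets of $C\times X^*$. If the bounded subsets of $C$ are relatively weakly compact, then $B$ is maximal monotone in $X\times X^*$.*

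Taking $X$ reflexive and $C=\overline{\operatorname{co}}\,D(A)$ in (2) recovers the theorem quoted above, including the domain constraint. Unlike the proof in [CSS], ours gives no formula for the extension.

Part (1) applies to every strongly continuous action of a compact group on any Banach space. It also applies to every group of linear isometries of $c_0$ with its usual norm. Indeed, these isometries are signed permutations, so the pointwise closure of an orbit stays in $c_0$ and is weakly compact. The main application is to random variables.

**Corollary B.** *Let $(\Omega,\mathbb P)$ be a nonatomic standard Borel probability space, $E$ any separable Banach space, and $1\le p<\infty$. Every monotone operator on $L^p(\Omega;E)$ that is invariant under measure-preserving isomorphisms has a law invariant maximal monotone extension.*

The condition on orbits cannot be dropped. Call a linear operator $T:D(T)\subset X\to X^*$ *skew* if $\langle Tx,x\rangle=0$ for all $x\in D(T)$. Its graph is then monotone.

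**Theorem C.** *In each of the following cases there is a densely defined skew operator whose graph is invariant but has no invariant maximal monotone extension, linear or not.*

- (a) *$G$ is any noncompact locally compact group, with a suitable strongly continuous isometric action on a Banach space.*
- (b) *$G$ is any countably infinite group, acting on $\ell^1(G\times\mathbb N)$ by left translation.*
- (c) *$G=\mathbb Z$, with a suitable isometric action on a space isomorphic to $c_0$.*
- (d) *$G$ is the infinite dihedral group, with a suitable unbounded action on a Hilbert space.*

So reflexivity in [CSS] cannot be replaced by the Radon–Nikodým property or by separability of the dual, even for a single isometry. I do not claim that weak compactness of orbits is necessary for each individual action. The two theorems do give the following exact statements.

**Corollary D.**

1. *A locally compact group is compact if and only if all its strongly continuous isometric actions on Banach spaces have the extension property.*
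2. *Let $X$ be a separable Banach lattice, or have an unconditional basis. Then $X$ is reflexive if and only if every bounded group action on $X$ has the extension property. It suffices to consider actions of $\mathbb Z$.*

## 2. Zorn's lemma with symmetry

We work with an abstract bilinear form, as in Simons' theory of $q$-positive sets [S]. Let $Z$ be a vector space with a symmetric bilinear form $[\cdot,\cdot]$, and put $q(z)=[z,z]$. Related points and monotone sets are defined as above. Let $\sigma$ be the coarsest topology making all the maps $[\cdot,u]$, $u\in Z$, continuous.

Let $G$ act linearly on $Z$ and preserve the form. Write $O(z)=\operatorname{co}(Gz)$. This set is invariant, and $O(u)\subset O(z)$ whenever $u\in O(z)$.

A related point can be added to an invariant monotone set, keeping invariance, only if its own orbit is monotone. The next lemma produces such points. A maximizer of $q$ on the closure of $O(z)$ would do, but $q$ need not be $\sigma$-upper semicontinuous. Instead we translate a sequence of approximate maximizers by random group elements, so that no part of $q$ is lost in the limit. The centering is in the spirit of Csiszár's work on infinite convolutions [Cs].

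**Lemma 2.1.** *Suppose $O(z_0)$ is contained in a $\sigma$-compact set $L$. Then there is $w\in L$, in the $\sigma$-closure of $O(z_0)$, such that $q(w)\ge q(z_0)$ and $Gw$ is monotone.*

*Proof.* By compactness, $M=\sup_g|[gz_0,z_0]|$ is finite. By invariance and bilinearity, $|[u,u']|\le M$ for all $u,u'\in O(z_0)$.

*Step 1: approximate maximizers.* For $n\ge1$ choose $z_n\in O(z_{n-1})$ with
$$q(z_n)\ge q(z_{n-1}),\qquad q(z_n)\ge\sup_{O(z_{n-1})}q-4^{-n}.$$
The sets $O(z_n)$ decrease, and $q(z_n)$ increases to a finite limit $s\ge q(z_0)$.

Let $u\in O(z_n)$ and $t=2^{-n}$. Since $z_n+t(u-z_n)\in O(z_{n-1})$, we have
$$2t[z_n,u-z_n]+t^2q(u-z_n)\le t^2 .$$
As $q(u-z_n)\ge-4M$, this gives $[z_n,u]\le b_n$, where
$$b_n=q(z_n)+\delta_n,\qquad \delta_n=(1+4M)2^{-n-1}.$$
Note that $b_n\to s$. Since $O(z_n)$ is invariant,
$$[hz_n,u]\le b_n\qquad(h\in G,\ u\in O(z_n)).\tag{1}$$

*Step 2: random translates.* Each $z_n$ is a finite convex combination of translates of $z_{n-1}$. So there are independent random elements $\gamma_1,\gamma_2,\dots$ of $G$, each taking finitely many values, with $\mathbb E(\gamma_nz_{n-1})=z_n$. Put
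$$Y_n=\gamma_1^{-1}\cdots\gamma_n^{-1}z_n .$$
For $k>n$, independence gives $\mathbb E(\gamma_k\cdots\gamma_{n+1}z_n)=z_k$. Applying $\gamma_k\cdots\gamma_1$ to both arguments of the form, we get
$$\mathbb E\,[Y_n,Y_k]=\mathbb E\,[\gamma_k\cdots\gamma_{n+1}z_n,z_k]=q(z_k)\ge q(z_n).\tag{2}$$

Consider
$$T_k=\sum_{n=1}^{k-1}\big(b_n-[Y_n,Y_k]\big).$$
Every summand is nonnegative by (1), and $\mathbb E\,T_k\le\sum_n\delta_n<\infty$ by (2). By Fatou's lemma there is an outcome with $\liminf_kT_k<\infty$. Fix this outcome, and choose $R<\infty$ and $k_1<k_2<\cdots$ with $T_{k_j}\le R$.

*Step 3: the limit.* Let $w\in L$ be a $\sigma$-cluster point of $(Y_{k_j})_j$. For fixed $N$ and all large $j$,
$$\sum_{n=1}^N\big(b_n-[Y_n,Y_{k_j}]\big)\le R,$$
with nonnegative summands. By $\sigma$-continuity the same holds with $w$ in place of $Y_{k_j}$. Thus $\sum_n(b_n-[Y_n,w])$ converges, and $[Y_n,w]\to s$. The number $[w,w]$ is a cluster value of $([Y_{k_j},w])_j$, so $q(w)=s$.

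Let $g\in G$. For $k\ge n$ we have $gY_k\in O(z_n)$, so (1) gives $[Y_n,gY_k]\le b_n$. Passing to the cluster point first in $k$, and then in $n$, gives $[w,gw]\le s$. Therefore
$$q(w-gw)=2q(w)-2[w,gw]\ge0 .$$
By invariance of $q$, the orbit $Gw$ is monotone. ∎

**Theorem 2.2.** *Let $K\subset Z$ be invariant, and suppose that for each $z\in K$ the set $O(z)$ lies in a $\sigma$-compact subset of $K$. Then every invariant monotone $A\subset K$ is contained in an invariant set that is maximal among all monotone subsets of $K$.*

*Proof.* By Zorn's lemma, choose $B\supset A$ maximal among the *invariant* monotone subsets of $K$. If a point is related to $B$, so are all its translates. Hence:

$(*)$ If $w\in K$ is related to $B$ and $Gw$ is monotone, then $w\in B$.

Let $z\in K$ be related to $B$. We must show that $z\in B$, and by $(*)$ it suffices to show that $Gz$ is monotone.

For $a\in B$ and $g\in G$, the inequality $q(gz-a)\ge0$ reads $2[gz,a]-q(a)\le q(z)$. The left side is affine and $\sigma$-continuous in $gz$. It follows that
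$$q(u-a)\ge q(u)-q(z)\qquad\big(a\in B,\ u\in\overline{O(z)}^{\,\sigma}\big).\tag{3}$$

Suppose $q(z-gz)<0$ for some $g$. Then $z_0=\frac12(z+gz)$ satisfies
$$q(z_0)=q(z)-\tfrac14q(z-gz)>q(z).$$
Lemma 2.1 gives $w\in K\cap\overline{O(z)}^{\,\sigma}$ with monotone orbit and $q(w)>q(z)$. By (3), $q(w-a)>0$ for all $a\in B$. By $(*)$, $w\in B$. Taking $a=w$ gives $0>0$, a contradiction. ∎

## 3. Proofs of Theorem A and Corollary B

From now on $Z=X\times X^*$, with
$$[(x,v),(x',v')]=\tfrac12\big(\langle v,x'\rangle+\langle v',x\rangle\big).$$
Then $\sigma$ is the product of the weak and weak\* topologies.

The following lemma involves no group and is classical for reflexive spaces. We prove it by Simons' minimax technique [S].

**Lemma 3.1.** *Let $C\subset X$ be nonempty, closed and convex, with relatively weakly compact bounded subsets. If $B$ is maximal among the monotone subsets of $C\times X^*$, then $B$ is maximal monotone.*

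*Proof.* Clearly $B\ne\emptyset$. Take a point related to $B$. After translating $B$ and $C$, we may assume this point is $0$. Thus $q\ge0$ on $B$, and we must show that $0\in B$.

Put $r(x,v)=\frac12\|x\|^2+\frac12\|v\|^2$, so that $q+r\ge0$. For $b\in B$ define on $C\times X^*$
$$f_b(z)=q(b)-2[b,z]-r(z)=q(b-z)-q(z)-r(z).$$
This function is concave and $\sigma$-upper semicontinuous. The set $\{f_b\ge0\}$ is bounded and $\sigma$-closed, hence $\sigma$-compact. We claim that these sets have the finite intersection property.

Let $b_i=(x_i,v_i)\in B$ for $1\le i\le m$, and let $\rho=\max_i\|x_i\|$. The set
$$L=\{(x,v)\in C\times X^*:\|x\|\le\rho,\ \|v\|\le\rho\}$$
is convex and $\sigma$-compact. Given a probability vector $(\alpha_i)$, put $\bar x=\sum_i\alpha_ix_i$. Choose $u\in X^*$ with $\|u\|=\|\bar x\|$ and $\langle u,\bar x\rangle=-\|\bar x\|^2$. Then $(\bar x,u)\in L$, and
$$\sum_i\alpha_if_{b_i}(\bar x,u)=\sum_i\alpha_iq(b_i)-q\Big(\sum_i\alpha_ib_i\Big)=\frac12\sum_{i,j}\alpha_i\alpha_jq(b_i-b_j)\ge0 .$$
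By the minimax theorem, some point of $L$ satisfies $f_{b_i}\ge0$ for all $i$. This proves the claim.

Hence there is $z\in C\times X^*$ with
$$q(b-z)\ge q(z)+r(z)\ge0\qquad(b\in B).$$
By maximality, $z\in B$. Taking $b=z$ gives $q(z)+r(z)=0$. Since $q(z)\ge0$, we conclude that $z=0$. ∎

**Proof of Theorem A.** For (2), let $K=C\times X^*$ and $z=(x,v)\in K$. By Krein's theorem, $\overline{\operatorname{co}}(Gx)$ is a weakly compact subset of $C$. The orbit of $v$ lies in a closed ball of $X^*$, which is weak\* compact. The product of these two sets is a $\sigma$-compact subset of $K$ containing $O(z)$. So Theorem 2.2 applies, and the last assertion of (2) is Lemma 3.1.

In (1) the action is bounded by the uniform boundedness principle. Apply the first assertion of (2) with $C=X$. ∎

**Proof of Corollary B.** Let $X=L^p(\Omega;E)$. Since $E$ is separable, $X^*$ is the space of weak\*-measurable maps $V:\Omega\to E^*$ with $\|V(\cdot)\|\in L^{p'}$, where $p'$ is the conjugate exponent [CM, §1.5]. Measure-preserving isomorphisms act by $(\xi,V)\mapsto(\xi\circ g,V\circ g)$. A set is *law invariant* if it contains every pair having the same joint law as one of its elements. Here $E^*$ carries the $\sigma$-algebra generated by the evaluations.

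If $\xi$ is a simple function, it takes values in a finite-dimensional subspace $F\subset E$. Its orbit is bounded in the reflexive space $L^{p+1}(\Omega;F)$, hence relatively weakly compact in $X$. For general $\xi$ and every $\varepsilon>0$, the orbit of $\xi$ therefore lies within distance $\varepsilon$ of a weakly compact set. By Grothendieck's criterion it is relatively weakly compact. Theorem A now gives an invariant maximal monotone extension $B$.

To prove law invariance, let $(\xi,V)\in B$ and let $(\xi',V')$ have the same law. Take $(e_m)$ dense in the unit ball of $E$, and define $J:E^*\to\ell^2$ by $Jv=(2^{-m}\langle v,e_m\rangle)_m$. The pairs $(\xi,JV)$ and $(\xi',JV')$ in $L^p(\Omega;E)\times L^1(\Omega;\ell^2)$ have the same law. For such pairs, [CSS, Corollary 3.21] provides measure-preserving isomorphisms $g_n$ with
$$\xi\circ g_n\to\xi'\ \text{ in }L^p,\qquad JV\circ g_n\to JV'\ \text{ in }L^1 .$$
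The sequence $V\circ g_n$ is bounded in $X^*$, and it converges to $V'$ on every function $\mathbf 1_He_m$ with $H$ measurable. These functions span a dense subspace, so $V\circ g_n\to V'$ weak\*. Consequently, for $b\in B$,
$$q\big((\xi',V')-b\big)=\lim_nq\big((\xi\circ g_n,V\circ g_n)-b\big)\ge0 .$$
By maximality, $(\xi',V')\in B$. ∎

## 4. Counterexamples

We first find a space with an invariant quadratic form in which invariant extension fails. We then realize it as the space of boundary values of a skew operator. Skew operators have been a source of nonreflexive pathologies since Gossez [G]. The examples in [Y, B] exploit a limit point missing from an incomplete inner product space. In (a)–(c) below, the missing point is a fixed vector of the group.

### 4.1. The obstruction

Let $G$ act linearly on a vector space $Y$ and preserve a symmetric bilinear form $\beta$. Call $(Y,\beta)$ *obstructed* if both of the following hold:

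- $\beta(y_+,y_+)>0$ for some $y_+\in Y$;
- if $\beta(y-gy,y-gy)\ge0$ for all $g\in G$, then $\beta(y,\cdot)=0$.

Let $G$ also act on a Banach space $X$, and let $S\subset X\times X^*$ be the invariant graph of a densely defined skew operator. Put
$$S^\perp=\{z\in X\times X^*:[z,a]=0\text{ for all }a\in S\}.$$
We say that $S$ *realizes* $(Y,\beta)$ if there is an equivariant linear surjection $\pi:S^\perp\to Y$ with $q(z)=\beta(\pi z,\pi z)$ for all $z\in S^\perp$.

**Lemma 4.1.** *If $S$ realizes an obstructed pair, then $S$ has no invariant maximal monotone extension.*

*Proof.* Let $B\supset S$ be invariant and monotone, and let $z\in B$. For $a\in S$ and $t\in\mathbb R$ we have $0\le q(z-ta)=q(z)-2t[z,a]$. Hence $z\in S^\perp$. Since $Gz\subset B$ is monotone, $\beta(\pi z,\cdot)=0$.

Choose $z_+\in S^\perp$ with $\pi z_+=y_+$. Then $z_+\notin B$, but $q(z_+-z)=\beta(y_+,y_+)>0$ for all $z\in B$. So $B$ is not maximal monotone. ∎

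**Lemma 4.2.** *Let $G$ be locally compact and noncompact, acting on $Y=L^1(G)$ by left translation, with left Haar measure. Fix a nonnegative $\eta\in C_c(G)$ with $\|\eta\|_2=\frac12$, and put*
$$\beta(y,y')=\Big(\int y\Big)\Big(\int y'\Big)-\int(y*\eta)(y'*\eta).$$
*Then $\beta$ is bounded and invariant, and $(Y,\beta)$ is obstructed.*

*Proof.* The map $y\mapsto y*\eta$ commutes with left translations, and $\|y*\eta\|_2\le\frac12\|y\|_1$. So $\beta$ is bounded and invariant, and $\beta(y,y)\ge\frac34$ for every probability density $y$.

For any $y$ and $g$,
$$\beta(y-gy,y-gy)=-\|y*\eta-g(y*\eta)\|_2^2 .$$
If this is nonnegative for all $g$, the continuous function $y*\eta$ is constant. It lies in $L^2(G)$ and Haar measure is infinite, so $y*\eta=0$. Since $\int y*\eta=\int y\int\eta$, also $\int y=0$. Hence $\beta(y,\cdot)=0$. ∎

### 4.2. Equivariant realization

**Proposition 4.3.** *Let $G$ act isometrically on a Banach space $Y$ and preserve a bounded symmetric bilinear form $\beta$. Let $W\subset Y^*$ be a closed invariant subspace such that $\|y\|=\sup\{\langle\lambda,y\rangle:\lambda\in W,\ \|\lambda\|\le1\}$ for all $y\in Y$. Let $X$ be the space of sequences $x=(\lambda_k,y_k)_{k\ge1}$ in $W\times Y$ with*
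$$\max\{\|\lambda_k\|,\,2^{-k}\|y_k\|\}\to0,$$
*normed by the supremum of these numbers. Let $G$ act on $X$ coordinatewise. Then $(Y,\beta)$ is realized on $X$.*

*Proof.* Let $D\subset X$ be the dense subspace of finitely supported sequences. For $x=(\lambda_k,y_k)\in X$ and $d=(\lambda'_k,y'_k)\in D$, put $y_0=y'_0=0$ and
$$\omega(x,d)=\sum_{k\ge1}\Big(\langle\lambda'_k,y_k-y_{k-1}\rangle-\langle\lambda_k,y'_k-y'_{k-1}\rangle+\beta(y_{k+1},y'_k)-\beta(y_k,y'_{k+1})\Big).\tag{4}$$
The sum is finite, and it is continuous in $x$. The form $\omega$ is invariant, and antisymmetric on $D\times D$. So $Td=-\omega(\cdot,d)$ defines a skew operator $T:D\to X^*$ with invariant graph $S$. By definition,
$$(x,v)\in S^\perp\iff\langle v,d\rangle=\omega(x,d)\ \text{ for all }d\in D.\tag{5}$$

Let $(x,v)\in S^\perp$. Test (5) with all $y'_k=0$ and $\|\lambda'_k\|\le1$. Since $W$ is norming, this gives
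$$\sum_{k\ge1}\|y_k-y_{k-1}\|\le\|v\|.$$
Thus $\pi(x,v)=\lim_ky_k$ exists in $Y$. The map $\pi$ is linear and equivariant.

Let $P_nx\in D$ consist of the first $n$ terms of $x$. Then $P_nx\to x$, and (4) telescopes:
$$\langle v,P_nx\rangle=\omega(x,P_nx)=\langle\lambda_{n+1},y_n\rangle+\beta(y_{n+1},y_n).$$
Since $\lambda_n\to0$ and $y_n\to\pi(x,v)$, we obtain $q(x,v)=\beta(\pi(x,v),\pi(x,v))$.

Finally, given $y\in Y$, let $x\in X$ be the constant sequence $(0,y)$. Then
$$\omega(x,d)=\langle\lambda'_1,y\rangle+\beta(y,y'_1).\tag{6}$$
This is a bounded functional of $d$, so it extends to some $v\in X^*$. By (5), $(x,v)\in S^\perp$, and $\pi(x,v)=y$. Hence $\pi$ is onto. ∎

Realizations pull back along surjections. Yang [Y] uses such pullbacks, without a group, to pass from $c_0$ to $\ell^1$.

**Lemma 4.4.** *Suppose the graph $S$ of $T$ realizes $(Y,\beta)$ on $X$. Let $Q:X_1\to X$ be an equivariant bounded linear surjection of Banach spaces. Then the graph $S_1$ of $Q^*TQ$ realizes $(Y,\beta)$ on $X_1$.*

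*Proof.* The operator $Q^*TQ$ is skew and its graph is invariant. It is densely defined because $Q$ is open.

Let $(u,w)\in S_1^\perp$. Since $\ker Q\times\{0\}\subset S_1$, the functional $w$ vanishes on $\ker Q$. So $w=Q^*v$ for a unique $v\in X^*$. It follows that
$$S_1^\perp=\{(u,Q^*v):(Qu,v)\in S^\perp\}.$$
The map $(u,Q^*v)\mapsto(Qu,v)$ is an equivariant linear surjection onto $S^\perp$ that preserves $q$. Compose it with $\pi$. ∎

### 4.3. Proof of Theorem C

By Lemma 4.1, it suffices in each case to realize an obstructed pair.

**(a)** Apply Proposition 4.3 to the pair of Lemma 4.2, with $W=C_0(G)$. Translation is isometric and strongly continuous on $L^1(G)$ and on $C_0(G)$, hence on $X$.

**(b)** For a countable discrete group, the space $X$ in (a) is separable. Let $(x_n)$ be dense in its unit ball. The formula $Qe_{g,n}=gx_n$ defines an equivariant bounded surjection $Q:\ell^1(G\times\mathbb N)\to X$. Apply Lemma 4.4.

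**(c)** Take the construction of (a) with $G=\mathbb Z$ and $\eta=\frac12\mathbf 1_{\{0\}}$. Thus $Y=\ell^1(\mathbb Z)$, $W=c_0(\mathbb Z)$, and
$$\beta(y,y')=\sum_jy(j)\sum_jy'(j)-\frac14\sum_jy(j)y'(j).$$
Let $\hat Y$ be the completion of $Y$ in the shift-invariant norm
$$|y|=\sup_m\Big|\sum_{j\le m}y(j)\Big|.$$
Taking partial sums identifies $\hat Y$ with $C_0(\mathbb Z\cup\{+\infty\})$, which is isomorphic to $c_0$. The coordinates $y\mapsto y(j)$ extend continuously to $\hat Y$ and separate its points. Moreover,
$$|\beta(y,y')|\le\tfrac32\|y\|_1\,|y'|.\tag{7}$$

Define $\hat X$ like $X$, with $\hat Y$ in place of $Y$ and the same $W$. Then $\hat X$ is isomorphic to $c_0$, the shift acts on it isometrically, and $X$ embeds continuously in it.

Let $D_0\subset D$ consist of the elements whose entries are all finitely supported on $\mathbb Z$. It is dense in $\hat X$. For $d\in D_0$, formula (4) defines a continuous functional $\omega(\cdot,d)$ on $\hat X$. Let $\hat S$ be the graph of the skew operator $d\mapsto-\omega(\cdot,d)$ from $D_0$ to $\hat X^*$. It is invariant.

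Let $(x,v)\in\hat S^\perp$, so that $\langle v,d\rangle=\omega(x,d)$ for all $d\in D_0$. Testing with all $y'_k=0$ and finitely supported arrays of signs $\lambda'_k(j)$ gives
$$\sum_{k,j}|y_k(j)-y_{k-1}(j)|\le\|v\|.$$
So $(y_k)$ is a bounded sequence in $\ell^1(\mathbb Z)$, and $x\in X$. Approximating the finitely many nonzero entries of $d\in D$ in $W\times Y$, we see that $\langle v,d\rangle=\omega(x,d)$ for all $d\in D$. Thus $(x,v|_X)\in S^\perp$.

Put $\hat\pi(x,v)=\pi(x,v|_X)$. This map is linear and equivariant, and $q(z)=\beta(\hat\pi z,\hat\pi z)$. It is onto, because by (7) the functional (6) is bounded on $\hat X$. So $\hat S$ realizes $(Y,\beta)$.

**(d)** Let $Y=\mathbb R^2$, with $\beta(y,y)=st$ for $y=(s,t)$. Let $G$ be the infinite dihedral group generated by
$$g_1(s,t)=(t,s),\qquad g_2(s,t)=(2s,t/2).$$
The quadratic form takes the value $-(s-t)^2$ at $y-g_1y$ and the value $-st/2$ at $y-g_2y$. Both are nonnegative only for $y=0$. So $(Y,\beta)$ is obstructed.

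Let $G$ act pointwise on $X=L^2((0,\infty);\mathbb R^2)$, and let $N$ be the symmetric matrix of $\beta$. The operator $Tu=-2Nu'$, defined for $u\in C_c^\infty((0,\infty);\mathbb R^2)$, is skew. Its graph $S$ is invariant because $g^{\mathsf T}Ng=N$. Since $N$ is invertible,
$$S^\perp=\{(u,-2Nu'):u\in H^1((0,\infty);\mathbb R^2)\}.$$
Integration gives $q(u,-2Nu')=\beta(u(0),u(0))$. So $S$ realizes $(Y,\beta)$ with $\pi(u,-2Nu')=u(0)$. ∎

### 4.4. Proof of Corollary D

(1) A strongly continuous action of a compact group has norm compact orbits, so Theorem A applies. The converse is Theorem C(a).

(2) A bounded action on a reflexive space has relatively weakly compact orbits, so Theorem A applies.

For the converse, a space with an unconditional basis is a separable Banach lattice under an equivalent norm. A nonreflexive Banach lattice has a closed sublattice isomorphic to $c_0$ or $\ell^1$, and lattice copies of $\ell^1$ are complemented [MN, §§2.3–2.4]. In a separable space, copies of $c_0$ are complemented by Sobczyk's theorem. So a nonreflexive $X$ splits as $X_0\oplus X_1$, with $X_0$ isomorphic to $c_0$ or $\ell^1$.

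Transport the $\mathbb Z$-action of Theorem C(c) or C(b) to $X_0$, and let $\mathbb Z$ act trivially on $X_1$. This action on $X$ is bounded. Lemma 4.4, applied to the projection onto $X_0$, and Lemma 4.1 show that it lacks the extension property. ∎

### 4.5. The domain constraint

The last assertion of Theorem A(2) needs some hypothesis on $C$, even for the trivial group. This explains why Theorem A(1) has no domain constraint. The phenomenon is implicit in [Y, B], and their missing-limit mechanism gives a short proof here.

Apply Proposition 4.3 with $G$ trivial, $Y=\ell^1$, $W=c_0$ and $\beta(y,y)=-\|y\|_2^2$. Note that $\pi$ vanishes on $S$. Choose $h\in\ell^2\setminus\ell^1$, put $t_n=2^{-n}$, and choose $h_n\in\ell^1$ with $\|h_n-h\|_2\le t_n/4$. On the space $\mathbb R\times X$ consider
$$A=\big\{\big((t_n,x),(t_n,v)\big):n\ge1,\ (x,v)\in S^\perp,\ \pi(x,v)=h_n\big\}.$$
This set is monotone, since $\|h_n-h_m\|_2\le|t_n-t_m|$.

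Let $((t,x),(s,v))$ be related to $A$, with $t\ge0$. As $A$ is stable under translation by $S$, the argument of Lemma 4.1 gives $(x,v)\in S^\perp$. Put $y=\pi(x,v)$. Letting $n\to\infty$ in $(t-t_n)(s-t_n)\ge\|y-h_n\|_2^2$ gives $ts\ge\|y-h\|_2^2>0$. Hence $t,s>0$, and
$$(t+1)(s+\|h\|_2^2)\ge\big(\sqrt{ts}+\|h\|_2\big)^2\ge\|y\|_2^2 .$$
Thus the point $((-1,0),(-\|h\|_2^2,0))$ is related to every monotone extension of $A$ whose domain lies in $\{t\ge0\}$. No such extension is maximal monotone, although $\overline{\operatorname{co}}\,D(A)\subset\{t\ge0\}$.

## References

[B] R. I. Boţ, *Failure of Rockafellar's sum conjecture via an explicit non-(FPV) operator*, arXiv:2609.13906.

[BW] H. H. Bauschke and X. Wang, *The kernel average for two convex functions and its application to the extension and representation of monotone operators*, Trans. Amer. Math. Soc. 361 (2009).

[CM] P. Cembranos and J. Mendoza, *Banach Spaces of Vector-Valued Functions*, Lecture Notes in Math. 1676, Springer, 1997.

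[Cs] I. Csiszár, *On infinite products of random elements and infinite convolutions of probability distributions on locally compact groups*, Z. Wahrsch. Verw. Gebiete 5 (1966).

[CSS] G. Cavagnari, G. Savaré and G. E. Sodini, *Extension of monotone operators and Lipschitz maps invariant for a group of isometries*, arXiv:2305.04678.

[DF] H. Debrunner and P. Flor, *Ein Erweiterungssatz für monotone Mengen*, Arch. Math. 15 (1964).

[G] J.-P. Gossez, *On the range of a coercive maximal monotone operator in a nonreflexive Banach space*, Proc. Amer. Math. Soc. 35 (1972).

[MN] P. Meyer-Nieberg, *Banach Lattices*, Springer, 1991.

[S] S. Simons, *From Hahn–Banach to Monotonicity*, 2nd ed., Lecture Notes in Math. 1693, Springer, 2008.

[Y] W. Yang, *Nonmaximal sums of maximally monotone operators under Rockafellar's constraint qualification*, arXiv:2609.10487.
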